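# Codes from supersingular Drinfeld modules: a linear-algebra proof in the optimal stable range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giannoni, Micheli and Papikian determined the parameters of the rank-metric and sum-rank codes obtained by restricting morphisms of supersingular Drinfeld modules to torsion. Their proof rests on a dimension formula derived from the arithmetic of maximal orders in division algebras. We prove their theorem, including the dimension formula, from the definitions, using only linear algebra over finite fields. The same argument gives the formula in the optimal range conjectured by Micheli and Papikian.

## 1. Results

### Notation

Let $A=\mathbb F_q[T]$, and let $\mathfrak p\in A$ be monic irreducible of degree $d$. Let $k$ be an algebraic closure of $A/\mathfrak p$, and let $\theta\in k$ be the image of $T$. Then
$$
\theta^{q^i}=\theta^{q^j}\iff i\equiv j \pmod d. \tag{1}
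$$
The twisted polynomial ring $k\{\tau\}$ has the relation $\tau a=a^q\tau$. It acts on $k$ by $\tau(x)=x^q$. Degrees of twisted polynomials are degrees in $\tau$.

A Drinfeld module $\phi$ of rank $r\ge1$ is given by an element $\phi_T\in k\{\tau\}$ of degree $r$ with constant term $\theta$. For $f\in A$ put $\phi_f=f(\phi_T)$. The module is *supersingular* if its height is $r$, that is, if $\phi_{\mathfrak p}$ is a scalar multiple of $\tau^{rd}$.

Throughout, $\phi$ and $\psi$ are supersingular of rank $r$. A *morphism* is an element $u\in k\{\tau\}$ with $u\phi_T=\psi_Tu$. Let $M_s$ be the $\mathbb F_q$-space of morphisms of degree at most $s$, so that $M_{-1}=0$. Put
$$
c=\frac{r(r-1)(d-1)}2 .
$$

Let $f_1,\dots,f_\ell\ne\mathfrak p$ be distinct monic irreducibles of degree $m$. The kernel $\phi[f_i]$ of $\phi_{f_i}$ on $k$ has $q^{mr}$ elements, because the constant term $f_i(\theta)$ is nonzero. It is therefore an $r$-dimensional vector space over $A/f_i\cong\mathbb F_{q^m}$, with $A$ acting through $\phi$. A morphism $u$ induces linear maps $\phi[f_i]\to\psi[f_i]$. After choosing bases, these form a tuple
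$$
\rho(u)\in \operatorname{Mat}_{r\times r}(\mathbb F_{q^m})^\ell .
$$
The sum-rank weight $\operatorname{wt}$ of a tuple is the sum of the ranks of its $\ell$ matrices.

For $1\le t\le \ell r$, consider the code $\mathcal C=\rho(M_{mt-1})$. When $\mathcal C\neq0$, let $\delta$ be its minimum nonzero weight. Its Singleton defect is
$$
\Delta=mr(\ell r-\delta+1)-\dim_{\mathbb F_q}\mathcal C .
$$

**Theorem 1.** *Suppose that $1\le t\le\ell r$ and $mt\ge (r-1)(d-1)$. Then $\rho$ is injective on $M_{mt-1}$, and*
$$
\dim_{\mathbb F_q}\mathcal C=mrt-c,\qquad \delta\ge \ell r-t+1,\qquad 0\le\Delta\le c .
$$
*In particular, for fixed $r$ and $d$, the normalized defect $\Delta/(mrt-c)$ tends to $0$ as $mt\to\infty$. If $c<mr$, then $\delta=\ell r-t+1$ and $\Delta=c$.*

The substance of Theorem 1 is the following dimension formula.

**Theorem 2.** *For all $s\ge-1$ we have $\dim_{\mathbb F_q}M_s\ge r(s+1)-c$. Equality holds for all $s\ge(r-1)(d-1)-1$.*

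### What was known

The main result of Giannoni, Micheli and Papikian [GMP, §§3.3–3.5] consists of three cases of Theorem 1, under the stronger hypothesis $mt-1\ge rc$.

* **Sum-rank codes:** $\phi=\psi$ and $\ell$ is arbitrary.
* **Rank-metric codes:** $\ell=1$ and $t<r$. Their hypothesis then forces $c<m$, so $\delta=r-t+1$ and $\Delta=c$.
* **The explicit family:** $\mathfrak p=T$ and $\phi_T=\psi_T=\tau^r$. Here $c=0$, so $\Delta=0$ and the code has maximum sum-rank distance (it is MSRD) for every $1\le t\le \ell r$.

They bound the distance by counting roots. For the dimension in general characteristic, they cite the stabilization theorem of Micheli and Papikian [MP, Theorem 1.1], which is the equality in Theorem 2 for $s\ge rc=r^2(r-1)(d-1)/2$. Its proof uses:

* Gekeler's theorem [Gek] that $\operatorname{End}(\phi)$ is a maximal order in a central division algebra with invariants $1/r$ at $\mathfrak p$ and $-1/r$ at $\infty$;
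* reduced norms and the structure of the local division algebra at $\infty$;
* Taguchi's successive-minima bases;
* the discriminant formulas for local and global maximal orders.

Micheli and Papikian conjectured equality for $s\ge(r-1)(d-1)-1$ [MP, Conjecture 3.10]. They proved it for $r=2$ using Brandt matrices and automorphic $L$-functions [MP, Theorem 1.2]. They also verified it for endomorphisms of $\phi_T=\theta+\tau^r$ with $\gcd(r,d)=1$. To my knowledge the general case was open.

The formula has the shape of a Riemann–Roch theorem for division algebras. Such theorems go back to Witt; see [BCD] for a version adapted to codes. Applying one here would again require the structure theory of $\operatorname{End}(\phi)$.

### What is new

We prove Theorems 1 and 2 without any of these results. We do not even assume that a nonzero morphism $\phi\to\psi$ exists. There are two steps.

1. A telescoping sum writes down morphisms of every degree $s\ge(r-1)(d-1)$, with every possible leading coefficient. So $\dim M_s$ grows by exactly $r$ at each such $s$.
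2. After extension of scalars, $M_s$ is cut out of a space of dimension $r(s+1)+\binom r2$ by $d\binom r2$ linear conditions, which say that a matrix is triangular. This gives the constant $c=(d-1)\binom r2$.

The conjecture of [MP] follows in every rank, with no additional argument.

Several ingredients are borrowed. The normalization in §2 is that of [Gek, Proposition 4.2] and [MP, Lemma 2.2]. The telescoping sum is the classical divided difference $(\mathfrak p(X)-\mathfrak p(Y))/(X-Y)$, which also occurs in explicit formulas for the Weil pairing. The viewpoint in §4 comes from Anderson's motives [And] and Drinfeld's elliptic sheaves [Dri], though no theorem about them is used. The root count in §5 is the usual argument for Gabidulin codes, in the form used in [GMP].

## 2. Normalization

Put $n=rd$, $L=\mathbb F_{q^n}$ and $R=L\{\tau\}$.

For $\alpha,\beta\in k^\times$, replacing $\phi_T,\psi_T$ by $\alpha\phi_T\alpha^{-1},\beta\psi_T\beta^{-1}$ replaces $M_s$ by $\beta M_s\alpha^{-1}$. It divides the two leading coefficients by $\alpha^{q^r-1}$ and $\beta^{q^r-1}$. So in proving Theorem 2 we may assume that $\phi_T$ and $\psi_T$ are monic. Supersingularity then says
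$$
\phi_{\mathfrak p}=\psi_{\mathfrak p}=\tau^n. \tag{2}
$$
By (2), the elements $\phi_T$, $\psi_T$ and all morphisms commute with $\tau^n$. Hence they lie in $R$.

## 3. The growth of the dimension

**Lemma 3.** *For $s\ge0$ we have $\dim_{\mathbb F_q}M_s/M_{s-1}\le r$, with equality if $s\ge(r-1)(d-1)$.*

*Proof.* Let $b$ be the coefficient of $\tau^s$ in $u\in M_s$. Comparing coefficients of $\tau^{s+r}$ in $u\phi_T=\psi_Tu$ gives $b=b^{q^r}$. So $u\mapsto b$ embeds $M_s/M_{s-1}$ in $\mathbb F_{q^r}$.

Now let $s\ge(r-1)(d-1)$. Put $e=s-r(d-1)$, so that $e>-d$. We work in the twisted Laurent polynomial ring $L\{\tau,\tau^{-1}\}$, in which $\tau^n$ is central. Write $\mathfrak p=\sum_h p_hT^h$. For $a\in L$, put $w=a\tau^e$ and
$$
u=\sum_{\substack{i,j\ge0\\ i+j<d}}p_{i+j+1}\,\psi_T^{\,i}\,w\,\phi_T^{\,j}.
$$
Telescoping and (2) give
$$
u\phi_T-\psi_Tu=w\phi_{\mathfrak p}-\psi_{\mathfrak p}w=0 .
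$$

All exponents of $\tau$ in $u$ lie between $e$ and $s$. In fact none is negative. If $u\ne0$ and $h$ is its lowest exponent, then comparing coefficients of $\tau^h$ in $u\phi_T=\psi_Tu$ gives $\theta^{q^h}=\theta$. So $d\mid h$ by (1), and $h\ge e>-d$ forces $h\ge0$. Thus $u\in M_s$.

Only the terms with $i+j=d-1$ contribute to the coefficient of $\tau^s$ in $u$. That coefficient is therefore
$$
\sum_{i=0}^{d-1}a^{q^{ri}}=\operatorname{Tr}_{L/\mathbb F_{q^r}}(a).
$$
The trace is surjective, so the embedding $M_s/M_{s-1}\to\mathbb F_{q^r}$ is onto. ∎

## 4. The constant

**Lemma 4.** *For all sufficiently large $s$, $\dim_{\mathbb F_q}M_s=r(s+1)-c$.*

*Proof.* Regard $R$ as an $L$-vector space by left multiplication. Define the $L$-vector spaces
$$
\begin{aligned}
H&=\{F\in\operatorname{End}_L(R): F(x\psi_T)=F(x)\phi_T\ \text{ for all }x\in R\},\\
H_s&=\{F\in H:\deg F(x)\le \deg x+s\ \text{ for all }x\in R\},\\
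B&=\{F\in H: F(R\tau^i)\subseteq R\tau^i\ \text{ for all }i\ge0\}.
\end{aligned}
$$
For example, if $u\in M_s$ then $x\mapsto xu$ lies in $H_s\cap B$. By (2), every $F\in H$ satisfies
$$
F(x\tau^n)=F(x)\tau^n\quad\text{for all }x\in R. \tag{3}
$$
We compute three dimensions, for $s\ge 0$.

**(a) $H$ is the increasing union of the $H_s$, and $\dim_LH_s=r(s+1)+\binom r2$.**

The elements $\tau^i\psi_T^{\,j}$ with $0\le i<r$ and $j\ge0$ include exactly one of each degree, so they form a basis of $R$. A linear map $F$ lies in $H$ exactly when $F(\tau^i\psi_T^{\,j})=F(\tau^i)\phi_T^{\,j}$ on this basis. Hence the values $F(1),\dots,F(\tau^{r-1})$ can be chosen freely and determine $F$.

The same formula shows that $F\in H_s$ exactly when $\deg F(\tau^i)\le i+s$ for $0\le i<r$. So each $F\in H$ lies in some $H_s$, and $\dim_L H_s=\sum_{i=0}^{r-1}(s+i+1)$.

**(b) $\dim_LH/B=d\binom r2$.**

Let $V=R/R\tau^n$, with the complete flag $V_i=R\tau^i/R\tau^n$ for $0\le i\le n$. Let $\Phi$ and $\Psi$ be right multiplication by $\phi_T$ and $\psi_T$ on $V$.

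By (3), each $F\in H$ induces a linear map $G$ on $V$ with $G\Psi=\Phi G$. Every such $G$ arises: choose $F(\tau^i)$ to lift $G(\tau^i)$ for $0\le i<r$, and use the basis in (a). Again by (3), $F\in B$ exactly when $G$ preserves the flag.

The operator $\Phi$ preserves the flag and acts on $V_i/V_{i+1}$ by $\theta^{q^i}$. By (2) it is killed by $\mathfrak p$, which has $d$ distinct roots in $L$. So it is diagonalizable on each $V_i$. For $0\le i<n$ we can therefore choose an eigenvector $v_i\in V_i\setminus V_{i+1}$, and its eigenvalue is $\theta^{q^i}$. Choose eigenvectors $v_i'$ for $\Psi$ in the same way. Both families are bases adapted to the flag.

Write $G(v_i')=\sum_jg_{ij}v_j$. By (1), the relation $G\Psi=\Phi G$ says that $g_{ij}=0$ unless $i\equiv j\pmod d$. So $G$ consists of $d$ arbitrary $r\times r$ blocks, one for each residue class. It preserves the flag exactly when $g_{ij}=0$ for $j<i$, that is, when every block is upper triangular. These are $d\binom r2$ independent conditions.

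**(c) $\dim_L(H_s\cap B)=\dim_{\mathbb F_q}M_s$.**

Tensor products are over $\mathbb F_q$. Let $R_s\subset R$ consist of the elements of degree at most $s$. Let $P_s$ be the space of $F\in\operatorname{End}_L(R)$ that satisfy (3) and have the form
$$
F(\tau^i)=\sum_{j=0}^sF_{ij}\tau^{i+j}\qquad(i\ge0).
$$
The $F_{ij}$ with $0\le i<n$ and $0\le j\le s$ are free coordinates on $P_s$. Also $H_s\cap B=H\cap P_s$.

Define the $L$-linear map
$$
\iota:L\otimes R\to\operatorname{End}_L(R),\qquad \iota(a\otimes u)(x)=axu .
$$
For $u=\sum_j u_j\tau^j\in R_s$, the map $\iota(a\otimes u)$ lies in $P_s$ and has coordinates $F_{ij}=au_j^{q^i}$. Now
$$
L\otimes L\to L^n,\qquad a\otimes b\mapsto(ab^{q^i})_{0\le i<n},
$$
is bijective. Indeed, if $L=\mathbb F_q(\xi)$, its matrix on the basis $1\otimes\xi^h$, $0\le h<n$, is a Vandermonde matrix with the distinct nodes $\xi^{q^i}$. Applying this for each $j$ shows that $\iota$ maps $L\otimes R_s$ bijectively onto $P_s$. As $s$ is arbitrary, $\iota$ is injective.

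Put $\partial u=u\phi_T-\psi_Tu$. If $F=\iota(z)$, then
$$
F(x)\phi_T-F(x\psi_T)=\iota\big((1\otimes\partial)z\big)(x).
$$
So $F\in H$ exactly when $z\in\ker(1\otimes\partial)=L\otimes\ker\partial$. Hence $H\cap P_s=\iota(L\otimes M_s)$, which proves (c).

By (a) and (b), the map $H_s\to H/B$ is onto for all large $s$. For these $s$, (c) gives
$$
\dim_{\mathbb F_q}M_s=r(s+1)+\binom r2-d\binom r2=r(s+1)-c. \qquad ∎
$$

## 5. Proofs of the theorems

*Proof of Theorem 2.* By Lemma 3, the function $s\mapsto\dim M_s-r(s+1)$ is nonincreasing for $s\ge-1$ and constant for $s\ge(r-1)(d-1)-1$. By Lemma 4, its eventual value is $-c$. ∎

*Proof of Theorem 1.* Let $u\ne0$ be a morphism. Its kernels on the spaces $\phi[f_i]$ are $A$-submodules of $k$ killed by the pairwise coprime $f_i$, so their sum is direct. This sum has $q^{m(\ell r-\operatorname{wt}\rho(u))}$ elements, and $u$ has at most $q^{\deg u}$ roots. Therefore
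$$
m\operatorname{wt}\rho(u)\ge m\ell r-\deg u. \tag{4}
$$
For $0\neq u\in M_{mt-1}$ this gives $\operatorname{wt}\rho(u)\ge\ell r-t+1>0$. So $\rho$ is injective on $M_{mt-1}$, and Theorem 2 gives $\dim\mathcal C=mrt-c$. The hypothesis implies $c\le mrt/2$, so $\mathcal C\ne0$, and $\delta\ge\ell r-t+1$.

Deleting $\delta-1$ of the $\ell r$ columns is injective on $\mathcal C$, because a word supported on those columns has weight less than $\delta$. This gives the Singleton bound $\Delta\ge0$. Hence
$$
0\le\Delta=c-mr\big(\delta-(\ell r-t+1)\big)\le c .
$$
If $c<mr$, the nonnegative integer $\delta-(\ell r-t+1)$ must be zero, and then $\Delta=c$. ∎

## 6. Complements

Nothing in this section is needed for Theorems 1 and 2. Here $\phi=\psi$, and we use the same torsion bases in source and target, so that $\rho$ is a ring homomorphism.

**The threshold in Theorem 2 cannot be lowered in general.** The example is from [MP]. Let $r,d\ge2$ be coprime, and let $\phi_T=\theta+\tau^r$. As in Lemma 3, the lowest exponent of a nonzero endomorphism is divisible by $d$. For $\phi_{\mathfrak p}$ this exponent is also a positive multiple of $r$, so it equals $rd$ and $\phi$ is supersingular.

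The terms of an endomorphism whose exponents lie in one class modulo $r$ again form an endomorphism. So the degree of every nonzero endomorphism has the form $id+jr$ with $i,j\ge0$. The number $s_0=rd-r-d=(r-1)(d-1)-1$ is not of this form. Thus $M_{s_0-1}=M_{s_0}$, and equality in Theorem 2 fails at $s_0-1$.

**Decoding needs no stable-range hypothesis.** Let $Y=\rho(u)+E$, where $u\in M_{mt-1}$ and $\operatorname{wt}E\le\varepsilon$ for an integer $\varepsilon\ge0$. Put $\lambda=m\varepsilon+\lfloor c/r\rfloor$, and suppose that
$$
m(2\varepsilon+t)+\lfloor c/r\rfloor\le m\ell r .
$$
Then the filter equation $\rho(v)Y=\rho(N)$ has a nonzero solution $(v,N)\in M_\lambda\times M_{\lambda+mt-1}$, and every solution satisfies $N=vu$.

In [GMP, §4.1] this choice of $\lambda$ requires $\lambda\ge rc$. Their argument now works without that condition. Theorem 2 gives $\dim M_\lambda>mr\varepsilon$, while $\rho(v)E=0$ imposes at most $mr\varepsilon$ linear conditions over $\mathbb F_q$. So some $v\ne0$ satisfies them, and $(v,vu)$ is a solution. For any solution, $Z=N-vu$ satisfies $\rho(Z)=\rho(v)E$. Thus $\operatorname{wt}\rho(Z)\le\varepsilon$ and $\deg Z<m(\ell r-\varepsilon)$, so $Z=0$ by (4).

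**The family $\phi_T=\tau^r$.** Here $\operatorname{End}(\phi)=R=\mathbb F_{q^r}\{\tau\}$. The element $\Pi=\prod_if_i(\tau^r)$ is central of degree $m\ell r$, and $\rho(\Pi)=0$. Theorem 1 with $t=\ell r$ shows that $\rho$ induces an isomorphism
$$
R/R\Pi\cong\operatorname{Mat}_{r\times r}(\mathbb F_{q^m})^\ell .
$$
The filter equation therefore becomes the key equation modulo $\Pi$ of [GMP, §4.4], valid for $2\varepsilon+t\le\ell r$.

For $y\in R$, let $D$ be the greatest common right divisor of $y$ and $\Pi$. The left ideal generated by $y$ in $R/R\Pi$ is $RD/R\Pi$, of $\mathbb F_q$-dimension $r(m\ell r-\deg D)$. The left ideal generated by $\rho(y)$ has dimension $mr\operatorname{wt}\rho(y)$. Hence
$$
m\ell r-\deg D=m\operatorname{wt}\rho(y),
$$
which is the identity between poly-skew and sum-rank weights in [GMP, §4.3].

## References

[And] G. W. Anderson, *$t$-motives*, Duke Math. J. 53 (1986), 457–502.

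[BCD] E. Berardini, X. Caruso and F. Drain, *Duality and decoding of linearized Algebraic Geometry codes*, arXiv:2603.11826 (2026).

[Dri] V. G. Drinfeld, *Commutative subrings of certain noncommutative rings*, Funct. Anal. Appl. 11 (1977), 9–12.

[Gek] E.-U. Gekeler, *On finite Drinfeld modules*, J. Algebra 141 (1991), 187–203.

[GMP] A. Giannoni, G. Micheli and M. Papikian, *A general construction of codes from Drinfeld modules*, arXiv:2609.01484 (2026).

[MP] G. Micheli and M. Papikian, *Stabilization of isogeny spaces between supersingular Drinfeld modules*, arXiv:2604.17080 (2026).
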